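\documentclass[12pt]{article}
\usepackage[a4paper,margin=27mm]{geometry}
\usepackage{amsmath,amssymb,amsthm,hyperref}
\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{defi}[thm]{Definition}

\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\per}{\operatorname{per}}
\newcommand{\Gini}{\mathcal D}

\title{A Short Proof of the Planar\\ Zaporozhets--Tarasov Inequality}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Two random points on the boundary of a planar convex body are on average
farther apart than two random points inside it, and the comparison survives
projection onto any line. We give a short proof of this theorem of Shen and
Kukushkin. It uses the concavity of the perimeter of a cap, one identity for
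the Gini mean difference, and two elementary properties of concave
distribution functions. The proof also yields a remainder term with the best
possible constant, so the inequality is strict in every direction.
\end{abstract}

\section{Introduction}

Let $K\subset\R^d$ be a compact convex set with nonempty interior. Choose
$I_1,I_2$ uniformly in $K$ and $B_1,B_2$ uniformly on $\partial K$, all
independently, and set
\[
 \Delta(K)=\E|I_1-I_2|,\qquad \theta(K)=\E|B_1-B_2|.
\]
In 2019 Zaporozhets and Tarasov conjectured that $\theta(K)$ is always the
larger of the two; see \cite{Tok22}.

In the plane, this was confirmed for centrally symmetric bodies by Lotnikov
\cite{Lot25}, and for bodies having the same centroid as their boundary by
Tokmachev \cite{Tok26}. The general planar case was settled independently by
Shen \cite{Shen} and Kukushkin \cite{Kuk}, who both compare one-dimensional
projections. Kukushkin's argument ends in a computer verification of
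polynomial certificates. Shen's is done by hand, through moment estimates for
mixtures of uniform laws. Shen \cite{ShenPer} later proved that
$\theta(K)>\per K/6$. Together with the bound $\Delta(K)<\per K/6$ of Bonnet,
Gusakova, Th\"ale and Zaporozhets \cite{BGTZ}, this gives a third proof of the
planar conjecture, though not of the statement about projections. For $d\ge3$
the conjecture fails \cite{Shen,Lot26}.

We give a shorter proof of the projection inequality
\cite[Theorem~1.3]{Shen} in a stronger form, see Theorem~\ref{thm:main}. The
planar conjecture and its second-moment analogue follow in
Corollary~\ref{cor:planar}. Section~\ref{sec:high}, which the planar proof does
not need, checks a variant of Shen's counterexample in all dimensions $d\ge3$
at once.

\begin{defi}
The \emph{Gini mean difference} of a real random variable $\xi$, or of its
law, is $\Gini(\xi)=\E|\xi-\xi'|$, where $\xi'$ is an independent copy of
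$\xi$.
\end{defi}

Throughout, $\|\cdot\|$ is the norm of $L^2[0,1]$, and
\[
 \ell_c(t)=t-c+\tfrac12 .
\]
If $\xi\in[0,1]$ has distribution function $F$ and $h$ is a polynomial, then
Fubini's theorem gives
\begin{equation}\label{eq:parts}
 \E h(\xi)=h(1)-\int_0^1h'(t)F(t)\,dt.
\end{equation}

\begin{lem}\label{lem:identity}
If $\xi\in[0,1]$ has distribution function $F$, then for every $c\in\R$
\[
 \tfrac12\Gini(\xi)=\tfrac1{12}+\E(\xi-c)^2-\|F-\ell_c\|^2 .
\]
\end{lem}

\begin{proof}
Exactly one of $\xi,\xi'$ is at most $t$ with probability $2F(t)(1-F(t))$,
so $\frac12\Gini(\xi)=\int_0^1F(1-F)$. Now integrate
\[
 F(1-F)+(F-\ell_c)^2=\ell_c^2-2(t-c)F
\]
over $[0,1]$, using $\int_0^1\ell_c^2=\frac1{12}+(1-c)^2$ and
\eqref{eq:parts} with $h(t)=(t-c)^2$.
\end{proof}

Our main result is the following.

\begin{thm}\label{thm:main}
Let $K$ be a planar convex body of area $|K|$, and put $r=|K|/\per K$. For a
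unit vector $u$, denote by $p_u$ and $q_u$ the laws of $\langle I_1,u\rangle$
and $\langle B_1,u\rangle$, and by $w(u)$ the width of $K$ in the direction
$u$. Then
\begin{equation}\label{eq:main}
 \Gini(q_u)-\Gini(p_u)\ge\frac{2r^2}{3w(u)}.
\end{equation}
In particular, $\Gini(q_u)>\Gini(p_u)$ for every $u$. The constant $2/3$
cannot be increased.
\end{thm}

\medskip
\noindent\textbf{Plan.}
A moving line cuts $K$ into two caps whose perimeters are concave functions
of its position. This is the only geometric input
(Section~\ref{sec:geometry}). Take $w(u)=1$ and apply
Lemma~\ref{lem:identity} to both $q_u$ and $p_u$, with $c$ the mean of $q_u$.
The boundary law gains at least $2r^2/3$ in the second-moment term and loses
at most $r^2/3$ in the norm term (Section~\ref{sec:line}).

The reduction to two monotone laws is due to Shen \cite{Shen} and Kukushkin
\cite{Kuk}. The idea of bounding $\Gini(p_u)$ by a second moment, and that
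moment by means of third moments, is Shen's \cite[Section~2]{Shen}. The rest
of his argument is simplified in two ways.

First, we recognize the two laws as cap perimeters. This removes the
computation with boundary slopes and the separate treatment of exceptional
directions. (Cap perimeters were used for a different comparison of $K$ with
$\partial K$ in \cite{NRY}.)

Second, Lemma~\ref{lem:identity} treats both measures alike, and reduces the
lower bound for $\Gini(q_u)$ to the triangle inequality and a classical
inequality of Favard. It also shows that the Gini estimate in
\cite[Lemma~2.4]{Shen} is a form of Favard's inequality. We thus need neither
Khintchine's representation, nor the mean distance between two different
uniform laws, nor the mixture and covariance formulas for $\Gini$, nor the
factorization that concludes the proof in \cite{Shen}.

\section{The one-dimensional inequality}\label{sec:line}

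We say that $X\in[0,1]$ has a \emph{decreasing law} if its distribution
function is concave on $(0,\infty)$. Equivalently, apart from a possible atom
at $0$, it has a nonincreasing density on $(0,\infty)$.

\begin{thm}\label{thm:line}
Suppose that $X$ and $1-Y$ have decreasing laws and that
$r=(\E Y-\E X)/2$ is positive. Let $\Phi$ and $\Psi$ be the distribution
functions of $X$ and $Y$. Let $Q$ have distribution function $G$ and let $Z$
have density $p$, where
\[
 G=\frac{\Phi+\Psi}{2},\qquad p=\frac{\Phi-\Psi}{2r}.
\]
Then
\[
 \Gini(Q)-\Gini(Z)\ge\tfrac23r^2
 \qquad\text{and}\qquad
 \Var Q-\Var Z\ge\tfrac23r^2.
\]
\end{thm}

By concavity, $\Phi(t)\ge t\ge\Psi(t)$ on $(0,1)$, so $p\ge0$; and
$\int_0^1p=1$ by \eqref{eq:parts}. The theorem contains the monotone-endpoint
theorem \cite[Theorem~2.1]{Shen}.

Both parts of the next lemma are known. For the first see Alsmeyer
\cite{Als}; the second is Favard's inequality \cite{Fav}. We include the
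proofs.

\begin{lem}\label{lem:concave}
If $X$ has a decreasing law with distribution function $\Phi$ and mean $\mu$,
then
\[
 \text{\rm(a)}\quad\E(X-\mu)^3\ge0,
 \qquad\qquad
 \text{\rm(b)}\quad\|\Phi-\ell_\mu\|\le\frac{1/2-\mu}{\sqrt3}.
\]
\end{lem}

\begin{proof}
(a) The cubic $h(t)=(t-\mu)^3-\mu^2(t-\mu)$ vanishes at $0$, is odd about
$\mu$, and is nonnegative on $[0,\mu]$ and on $[2\mu,\infty)$. If $\varphi$ is
the nonincreasing density of $X$ on $(0,\infty)$, then
\[
 \E(X-\mu)^3=\E h(X)
 \ge\int_0^\mu h(t)\bigl(\varphi(t)-\varphi(2\mu-t)\bigr)\,dt\ge0.
\]

(b) The function $f(t)=\Phi(t)-t$ is continuous, concave and nonnegative on
$[0,1]$, with integral $a=\frac12-\mu$. Since $\Phi-\ell_\mu=f-a$, the claim
is that $\int_0^1f^2\le\frac43a^2$. We may assume $a>0$. The region under the
graph of $f$ is convex, so $M=\max f$ is at most $2a$, and the length
$\lambda(y)$ of $\{f\ge y\}$ is concave on $[0,M]$. Therefore
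\[
 \delta(y)=\lambda(y)-\Bigl(1-\frac{y}{2a}\Bigr)_+
\]
vanishes at $0$, is concave on $[0,M]$, and is nonpositive beyond $M$. Hence
$\delta\ge0$ before some point $y_0$ and $\delta\le0$ after it. As
$\int_0^\infty\delta=a-a=0$, we get
\[
 \int_0^1f^2-\tfrac43a^2=\int_0^\infty2y\,\delta(y)\,dy
 =\int_0^\infty2(y-y_0)\,\delta(y)\,dy\le0.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:line}]
Since $\Phi=G+rp$ and $\Psi=G-rp$, formula \eqref{eq:parts} gives
\[
 \E h(X)=\E h(Q)-r\,\E h'(Z),\qquad \E h(Y)=\E h(Q)+r\,\E h'(Z)
\]
for every polynomial $h$. In particular, $\E X=c-r$ and $\E Y=c+r$, where
$c=\E Q$. Part (a) of Lemma~\ref{lem:concave}, applied to $X$ and $1-Y$,
yields
\begin{align}
 0&\le\E(X-c+r)^3-\E(Y-c-r)^3\notag\\
  &=\E\bigl[(Q-c+r)^3-(Q-c-r)^3\bigr]
     -3r\,\E\bigl[(Z-c+r)^2+(Z-c-r)^2\bigr]\notag\\
  &=6r\Bigl(\E(Q-c)^2-\E(Z-c)^2-\tfrac23r^2\Bigr).\label{eq:gain}
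\end{align}
This proves the variance bound, because $\Var Z\le\E(Z-c)^2$. Part (b),
applied to the same two variables, yields
\begin{equation}\label{eq:loss}
 \|G-\ell_c\|\le\frac{\|\Phi-\ell_{c-r}\|+\|\Psi-\ell_{c+r}\|}{2}
 \le\frac{(\frac12-\E X)+(\E Y-\frac12)}{2\sqrt3}=\frac r{\sqrt3}.
\end{equation}
By Lemma~\ref{lem:identity}, \eqref{eq:gain} and \eqref{eq:loss},
\[
 \frac{\Gini(Q)-\Gini(Z)}2
 \ge\E(Q-c)^2-\E(Z-c)^2-\|G-\ell_c\|^2
 \ge\frac{2r^2}3-\frac{r^2}3=\frac{r^2}{3}.\qedhere
\]
\end{proof}

\section{Proof of Theorem~\ref{thm:main}}\label{sec:geometry}

Both sides of \eqref{eq:main} are translation invariant and homogeneous of
degree one. We may therefore assume that $\langle x,u\rangle$ ranges over
$[0,1]$ on $K$. For $t>0$ consider the cap
$K_t=\{x\in K:\langle x,u\rangle\le t\}$. Convexity of $K$ gives
\[
 (1-\alpha)K_s+\alpha K_t\subset K_{(1-\alpha)s+\alpha t},
 \qquad 0\le\alpha\le1.
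\]
By Cauchy's formula \cite{Sch}, the perimeter of a planar convex body is the
integral of its width over a half-circle of directions. So it is monotone
under inclusion and linear under Minkowski combinations. Thus $\per K_t$ is a
nondecreasing concave function of $t>0$, equal to $\per K$ for $t\ge1$. The
caps on the other side behave symmetrically. Consequently, the formulas
\[
 \mathbb P(X\le t)=\frac{\per K_t}{\per K}\quad(t>0),\qquad
 \mathbb P(Y\ge t)=\frac{\per\{x\in K:\langle x,u\rangle\ge t\}}{\per K}
 \quad(t<1)
\]
define random variables $X,Y\in[0,1]$ such that $X$ and $1-Y$ have decreasing
laws.

Let $G$ be the distribution function of $q_u$, and let $W(t)$ be the length of
the chord $\{x\in K:\langle x,u\rangle=t\}$. For $0<t<1$, each of the two caps
is bounded by this chord and an arc of $\partial K$. The arcs have lengths
$G(t)\per K$ and $(1-G(t))\per K$. Hence on $(0,1)$ the distribution functions
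of $X$ and $Y$ are
\[
 \Phi=G+\frac{W}{\per K},\qquad \Psi=G-\frac{W}{\per K}.
\]
It follows that $(\Phi+\Psi)/2=G$, that $(\E Y-\E X)/2=|K|/\per K=r$, and that
$(\Phi-\Psi)/(2r)=W/|K|$ is the density of $p_u$. Theorem~\ref{thm:line} now
gives \eqref{eq:main}.

To see that the constant is optimal, take $K=[0,1]\times[0,L]$ and $u=(1,0)$,
and let $L\to\infty$. The law $p_u$ is uniform, $q_u$ tends to the law with
mass $\frac12$ at each of $0$ and $1$, and $r\to\frac12$. Both sides of
\eqref{eq:main} tend to $\frac16$. \qed

\begin{cor}\label{cor:planar}
Every planar convex body $K$ satisfies
\[
 \theta(K)-\Delta(K)\ge\frac{\pi^2|K|^2}{3(\per K)^3},
 \qquad
 \E|B_1-B_2|^2-\E|I_1-I_2|^2\ge\frac{8|K|^2}{3(\per K)^2}.
\]
\end{cor}

\begin{proof}
Put $u_s=(\cos s,\sin s)$, so that
$|z|=\frac12\int_0^\pi|\langle z,u_s\rangle|\,ds$ for $z\in\R^2$ and
$\int_0^\pi w(u_s)\,ds=\per K$. By \eqref{eq:main} and the Cauchy--Schwarz
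inequality,
\[
 \theta(K)-\Delta(K)\ge\frac{r^2}3\int_0^\pi\frac{ds}{w(u_s)}
 \ge\frac{\pi^2r^2}{3\per K}.
\]
The variance bound of Theorem~\ref{thm:line} is unchanged by scaling, so
$\Var\langle B_1,u\rangle-\Var\langle I_1,u\rangle\ge\frac23r^2$ for every
$u$. Summing over two orthogonal directions and doubling gives the second
claim.
\end{proof}

\section{Thin polytopes}\label{sec:high}

The restriction to the plane cannot be dropped. The construction below adapts
\cite[Example~4.2 and Remark~4.4]{Shen}. A single linear degeneration handles
all dimensions.

\begin{prop}[\cite{Shen,Lot26}]
For each $d\ge3$ some convex polytope $K\subset\R^d$ has
$\Delta(K)>\theta(K)$.
\end{prop}

\begin{proof}
Let $K_\varepsilon=T_\varepsilon C$, where
\begin{gather*}
 C=\{(t,x,y):0\le t\le1,\ |x|\le t,\ |y|\le2-t\}\times[0,1]^{d-3},\\
 T_\varepsilon(t,x,y,z)=(t,\varepsilon x,\varepsilon^2y,\varepsilon z).
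\end{gather*}
The distance between two points of $K_\varepsilon$ is the distance between
their $t$-coordinates, up to $O(\varepsilon)$. For a uniform interior point,
this coordinate has density $\frac32t(2-t)$.

The map $T_\varepsilon$ multiplies the area of a facet of $C$ with unit normal
$n$ by $(\det T_\varepsilon)\,|T_\varepsilon^{-1}n|$, and
$\varepsilon^2|T_\varepsilon^{-1}n|\to|n_y|$ as $\varepsilon\to0$. Only the
two facets $y=\pm(2-t)$ have $n_y\ne0$. Their images therefore carry a share
of the surface area tending to $1$, and on each of them the $t$-coordinate has
density $2t$. Evaluating $2\int_0^1F(1-F)$ for $F=(3t^2-t^3)/2$ and for
$F=t^2$, we find
\[
 \lim_{\varepsilon\to0}\Delta(K_\varepsilon)=\frac{39}{140}
 >\frac4{15}=\lim_{\varepsilon\to0}\theta(K_\varepsilon).\qedhere
\]
\end{proof}

\section{Declaration of AI use}
This note, including its proofs, was prepared by the AI model Claude.

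\end{document}
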